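# The infinite Burr–Erdős conjecture and the multicolour Erdős–Galvin problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove three conjectures on the upper density of monochromatic subgraphs of $K_{\mathbb N}$.

1. Infinite $d$-degenerate graphs have Ramsey upper density bounded below by a positive function of $d$. For large $d$ the optimal bound is exactly $2^{-d}$. For graphs of chromatic number $k$ with no finite dominating set, the optimal bound is exactly $1/(4(k-1))$.
2. For $r\ge3$, every $r$-colouring contains a monochromatic path of upper density at least $1/(r-1)$.
3. Lamaison's conjectured formula holds for the function that gives the densities of locally finite forests and of clique factors.

## 1. Introduction

All graphs are countable, and colourings are edge-colourings of $K_{\mathbb N}$ unless stated otherwise. The upper density of $X\subseteq\mathbb N$ is $\bar d(X)=\limsup_n |X\cap[n]|/n$. For an infinite graph $G$ and a red–blue colouring, take the supremum of the upper densities of the monochromatic copies of $G$. The infimum of this over all red–blue colourings is the *Ramsey upper density* $\rho(G)$.

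### Sparse graphs

A graph is *$d$-degenerate* if its vertices can be listed as $v_1,v_2,\dots$ so that each has at most $d$ earlier neighbours. Burr and Erdős conjectured, and Lee [12] proved, that finite $d$-degenerate graphs have linear Ramsey numbers.

Corsten, DeBiasio and McKenney [4, Problem 1.5] asked for the infinite analogue: is $\rho(G)\ge c_d>0$ for all $d$-degenerate $G$? They conjectured this for graphs with no finite dominating set (see also [6, Conjecture 1.5]). The following was known.

* Locally finite graphs satisfy $\rho(G)\ge 1/(2(\chi(G)-1))$ [11, 4], as do the "one-way locally finite" graphs of [4] with $\chi(G)$ replaced by their number of parts. Connected graphs satisfy $\rho(G)\le1/(\chi(G)-1)$.
* Forests satisfy $\rho(G)\geq 1/2$, which settles $d=1$ [4].
* A $d$-degenerate graph always has a monochromatic copy of positive upper density, but the bound depends on the colouring [4].
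* The conjecture holds for a special class of colourings [6].

The problem was open for every $d\ge2$. We solve it in both forms.

**Theorem 1.** Let $k\ge2$. If $G$ has no finite dominating set and $\chi(G)\le k$, then
$$\rho(G)\ge\frac1{4(k-1)}.$$
For every $k$, equality holds for some such $G$.

This proves the conjecture with $c_d=1/(4d)$, and shows that only the chromatic number matters. It also determines $\rho$ within a factor of $4$ for all connected graphs with no finite dominating set.

**Theorem 2.** There is $d_0$ such that, for all $d\ge d_0$, every infinite $d$-degenerate graph satisfies $\rho(G)\ge2^{-d}$. Equality holds for $K_{d,\infty}$.

Thus the unrestricted problem has a positive answer for every $d$, with $c_d=2^{-\max(d,d_0)}$. We do not determine the best constant for $2\le d<d_0$.

### Paths

Erdős and Galvin [10] asked how dense a monochromatic infinite path must be. For two colours the answer is $(12+\sqrt8)/17$ [3]. For $r$ colours, Rado's theorem [14] gives the lower bound $1/r$, and $1/q$ is an upper bound for every prime power $q\le r-1$ [7, Corollary 3.5].

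Day and Lo [5] conjectured the lower bound $1/(r-1)$ for all $r\geq3$. They proved it for $r=3$, and asymptotically for $r=4$. For $r\ge5$, Rado's bound had not been improved.

**Theorem 3.** For $r\ge3$, every $r$-colouring contains a monochromatic infinite path of upper density at least $1/(r-1)$.

This is best possible when $r-1$ is a prime power. In Section 5.4 we give the upper bound $1/(r-2)$ for all $r\geq3$. Day and Lo reduced their conjecture to a bipartite one. We show that the bipartite conjecture is false, so that reduction cannot prove Theorem 3 for large $r$.

### Exact values

Lamaison [11] expressed $\rho(G)$ for all locally finite forests, and many other graphs, through a function $f$ defined by an optimisation problem (see Section 6). He proved that the expression below is an upper bound for $f$, proved equality for $\lambda\le1$, and conjectured equality in general.

**Theorem 4.**
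$$f(\lambda)=\frac{2\lambda^2+3\lambda+7+2\sqrt{\lambda+1}}{4\lambda^2+4\lambda+9}\quad(0<\lambda\le3),\qquad f(\lambda)=\frac{\lambda+1}{2\lambda}\quad(\lambda\ge3).$$

The infinite $k$-ary tree has Ramsey upper density $f(k)$ [11]. The union $\omega\cdot K_n$ of infinitely many disjoint $n$-cliques has Ramsey upper density $f(n-1)$ [1]. Hence
$$\rho(\omega\cdot K_3)=\frac{21+\sqrt{12}}{33}\approx0.741,\qquad \rho(\omega\cdot K_n)=\frac n{2n-2}\quad(n\ge4).$$
The best previous lower bound for triangles was $1-1/\sqrt7\approx0.622$ [1]. This settles both open problems of [11].

Theorems 1 and 2 rest on a limit object for colourings of $K_{\mathbb N}$. It combines the idea of a graphon [13] with the ultrafilter colourings of [8, 4]. Sections 5 and 6 are independent of it and of each other.

## 2. The limit of a colouring

Fix a colouring $c$ with colours $R,B$. We write $\kappa$ for a colour and $\bar\kappa$ for the other one.

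Let $K=\{R,B\}^{\mathbb N}$. For $w\in\mathbb N$, define $\xi_w\in K$ by $\xi_w(v)=c(vw)$ for $v\neq w$ and $\xi_w(w)=R$. Choose a sequence of $n$ along which $\frac1n\sum_{w\le n}\delta_{\xi_w}$ converges weakly to a probability measure $\nu$. Put
$$\Omega=K\times\{p\in L^\infty(\nu):0\le p\le1\},$$
with the weak\* topology on the second factor. This space is compact and metrizable.

Represent the vertex $w$ by $\hat w=(\xi_w,p_w)$, where $p_w$ is the indicator of $\{\xi:\xi(w)=R\}$. Along a further subsequence, $\mu_n=\frac1n\sum_{w\le n}\delta_{\hat w}$ converges weakly to a probability measure $\mu$ with first marginal $\nu$.

For $x=(\xi,p)$ and $y=(\xi',p')$, write
$$x(v)=\xi(v),\qquad N_\kappa(x)=\{v\in\mathbb N:x(v)=\kappa\},$$
$$W_R(x,y)=p(\xi'),\qquad W_B=1-W_R.$$
To make $W_R$ Borel, interpret $p(\xi')$ as the upper limit of the averages of $p$ over the initial cylinders containing $\xi'$, taking $0$ on null cylinders. By martingale convergence this is a version of $p$. The kernel $W_R$ need not be symmetric.

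Call $x$ the *limit* of a sequence of distinct vertices $v_n$ if $\hat v_n\to x$. We use three facts. The first two follow from the definitions and the third from Fatou's lemma.

* **(F1)** If $x$ is the limit of $(v_n)$, then for each $v$ we have $c(vv_n)=x(v)$ for all large $n$.
* **(F2)** The map $x\mapsto W_\kappa(x,\cdot)$ is continuous into $L^\infty(\mu)$ with the weak\* topology. Also $W_\kappa(\hat v,y)=\mathbf 1[y(v)=\kappa]$ for almost every $y$.
* **(F3)** If uniformly bounded functions $h_n$ converge weak\* to $h$, then $\limsup h_n\ge h$ almost everywhere.

For uniformly bounded functions on $\Omega^m$, weak\* convergence can be tested against products $g_1(x_1)\cdots g_m(x_m)$.

Every $x\in\operatorname{supp}\mu$ is the limit of a sequence of vertices, and hence of a sequence in $N_R(x)$ or in $N_B(x)$. Let $A_R$ consist of those $x\in\operatorname{supp}\mu$ that are limits of a sequence in $N_R(x)$, and let $A_B=\operatorname{supp}\mu\setminus A_R$. A condition of the form "$x$ is the limit of a sequence in $N_{\kappa_1}(z_1)\cap\dots\cap N_{\kappa_s}(z_s)$" is $G_\delta$ in $(x,z_1,\dots,z_s)$. In particular, $A_R$ and $A_B$ are Borel.

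Given $\kappa$ and $(x_1,\dots,x_m)\in\Omega^m$, write $i\to j$ if either

* $i\ne j$ and $W_\kappa(x_i,x_j)>0$, or
* $i=j$ and $x_i\in A_\kappa$.

For $y\in\Omega$, form a random subset of $[m]$ by including each $j$ independently with probability $W_\kappa(y,x_j)$. For a family $\mathcal J$ of subsets of $[m]$, let $\pi_{\mathcal J}(y)$ be the probability that this subset contains a member of $\mathcal J$.

**Proposition 5.** For almost every $(x_1,\dots,x_m)\in\Omega^m$, the following holds for both colours $\kappa$. Let $G$ be an infinite graph, let $T\subseteq S\subseteq V(G)$ be finite, let $\varphi:V(G)\to[m]$, and let $\mathcal J\subseteq2^{[m]}$. Suppose that:

(a) $\varphi(u)\to\varphi(v)$ for every ordered pair of adjacent vertices, except possibly when $u\notin S$ and $v\in S$;

(b) for every $J\in\mathcal J$ and every finite $F\subseteq V(G)$, some $w\notin F$ has $N(w)\cap F\subseteq T$ and $\varphi(N(w)\setminus T)\subseteq J$.

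Then for every $\varepsilon>0$ there is a copy of $G$ in colour $\kappa$ with upper density at least
$$\int\pi_{\mathcal J}(y)\prod_{u\in T}W_\kappa(x_{\varphi(u)},y)\,d\mu(y)-\varepsilon.\tag{1}$$

*Proof.* We first show that almost every tuple has two properties.

**(I)** *Each $x_i$ is the limit of a sequence $\sigma_i$ contained in $N_\kappa(x_j)$ for all $j$ with $i\to j$.*

Fix $x_i\in A_{\kappa'}$ and a sequence $(v_n)$ in $N_{\kappa'}(x_i)$ with limit $x_i$. Let $J\subseteq[m]\setminus\{i\}$. By (F2), the functions $\prod_{j\in J}\mathbf 1[x_j(v_n)=\kappa]$ of the other coordinates converge weak\* to $\prod_{j\in J}W_\kappa(x_i,x_j)$. By (F3), almost everywhere that this product is positive, infinitely many $v_n$ lie in $\bigcap_{j\in J}N_\kappa(x_j)$. Fubini's theorem gives (I).

**(II)** *For a finite $T'\subseteq\mathbb N$ and a family $\mathcal J$, let $Y$ be the set of vertices that are joined to all of $T'$ in colour $\kappa$ and lie in $\bigcap_{j\in J}N_\kappa(x_j)$ for some $J\in\mathcal J$. Then*
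$$\bar d(Y)\ge\int\pi_{\mathcal J}(y)\prod_{v\in T'}\mathbf 1[y(v)=\kappa]\,d\mu(y).$$

For almost every tuple, $|Y\cap[n]|/n$ differs by at most $|T'|/n$ from the same integral taken against $\mu_n$. The function $\pi_{\mathcal J}(y)$ is affine in each $W_\kappa(y,x_j)$. So by (F2), testing the integrand against $g_1(x_1)\cdots g_m(x_m)$ gives a continuous function of $y$. Hence, as functions of the tuple, the $\mu_n$-integrals converge weak\* to the $\mu$-integral along our subsequence. Now apply (F3) to each of the countably many choices of $T'$ and $\mathcal J$.

Fix a tuple satisfying (I) and (II). We build an embedding $\psi$ one vertex at a time, keeping this invariant:

> If $u$ is embedded and its neighbour $v$ is not, then $\psi(u)\in N_\kappa(x_{\varphi(v)})$.

An *ordinary step* maps a vertex $v$ to an unused, sufficiently late term of $\sigma_{\varphi(v)}$. By the invariant and (F1), this term is joined in colour $\kappa$ to the images of all embedded neighbours of $v$. By (a), the invariant is preserved provided $S$ is embedded first.

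Embed $S$ by ordinary steps. When embedding $u\in T$, (F2) lets us replace the factor $W_\kappa(x_{\varphi(u)},y)$ in the integral by $\mathbf 1[y(\psi(u))=\kappa]$ with arbitrarily small loss. So we can arrange that the set $Y$ in (II), for $T'=\psi(T)$, has upper density at least (1).

Now alternate between two operations.

* Embed the first unembedded vertex of $G$ by an ordinary step.
* Take the least unused vertex $v\in Y$, if there is one, and a set $J\in\mathcal J$ witnessing $v\in Y$. Apply (b) with $F$ the set of embedded vertices, and put $\psi(w)=v$.

In the second operation the embedded neighbours of $w$ lie in $T$, and all other neighbours have labels in $J$. So it is valid and preserves the invariant. The resulting copy of $G$ contains $Y$. ∎

In the next two sections, $\beta$ denotes the supremum of the upper densities of monochromatic copies of $G$ in the fixed colouring. By symmetry we assume $\mu(A_R)\ge1/2$. A *random point of $U$* has distribution $\mu$ conditioned on $U$, and random points are chosen independently.

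## 3. Proof of Theorem 1

**Lower bound.** Suppose $\beta<1/(4(k-1))$. For every finite $F\subseteq V(G)$, some $w\notin F$ has no neighbour in $F$. Apply Proposition 5 with $m=1$, $S=T=\emptyset$ and $\mathcal J=\{\{1\}\}$. This gives
$$\int W_R(y,z)\,d\mu(y)\le\beta\qquad\text{for almost every }z\in A_R.\tag{2}$$

For random $x,z\in A_R$, the probability that $W_R(x,z)=1$ or $W_R(z,x)=1$ is therefore at most $2\beta/\mu(A_R)<1/(k-1)$. Apply Turán's theorem to a large random sample from $A_R$. It shows that a set of tuples $(z_1,\dots,z_k)\in A_R^k$ of positive measure has $W_B(z_i,z_j)>0$ for all $i\ne j$.

Let $\varphi$ be a proper $k$-colouring of the vertices of $G$. By pigeonhole along an increasing exhaustion of $V(G)$ by finite sets, one class contains a suitable $w$ for every $F$. Say this is class $k$. Proposition 5 with $\mathcal J=\{[k-1]\}$, together with (2), gives
$$\beta\ge\int\prod_{j<k}W_B(y,z_j)\,d\mu(y)\ge1-(k-1)\beta>\tfrac34,$$
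a contradiction.

**Sharpness.** Let $G$ be the random $k$-partite graph with infinite parts $V_1,\dots,V_k$. Almost surely, for all $i$ and all disjoint finite $X,X'$ outside $V_i$, infinitely many vertices of $V_i$ are adjacent to all of $X$ and none of $X'$. In particular, $G$ has no finite dominating set.

We refine an example from [4, 6]. Take $k-1$ red groups and $k-1$ blue groups. Each group consists of $q$ *types*, where $q$ is odd, and carries a regular tournament. For a type $a$ in a $\kappa$-group, give the ordered pair $(a,b)$ colour $\kappa$ in these cases:

* $b=a$;
* $b$ is in the same group and $a$ beats $b$;
* $b$ is in a $\bar\kappa$-group.

Otherwise give it colour $\bar\kappa$. Assign types to $\mathbb N$ by residues modulo $2(k-1)q$. For $u<v$, give $uv$ the colour of $(\operatorname{type}u,\operatorname{type}v)$.

Consider a red copy of $G$; the blue case is symmetric. For each $i$, some type $b_i$ occurring in $V_i$ has $(\operatorname{type}u,b_i)$ red for all $u\in V(G)\setminus V_i$. Otherwise, choosing one violating $u$ for each type would give a finite set with only finitely many common neighbours in $V_i$.

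It follows that $(b_i,b_j)$ is red for all $i\ne j$. Two types are red in both directions only if they are equal and in a red group, or lie in different blue groups. There are only $k-1$ blue groups, so all the $b_i$ equal one type $b$ in a red group. Every vertex of the copy then has type $b$ or a type beating $b$. Its upper density is at most $(q+1)/(4(k-1)q)$. Let $q\to\infty$. ∎

## 4. Proof of Theorem 2

In a uniformly random colouring, almost surely the common neighbourhood of every $d$-set in each colour has density $2^{-d}$. Thus $\rho(K_{d,\infty})\le2^{-d}$.

For the lower bound we use an inequality from Conlon's work on book graphs [2, Lemma 8]: for $p_1,\dots,p_t\in[0,1]$,
$$\frac1t\sum_{i=1}^tp_i^t+\prod_{i=1}^t(1-p_i)\ge2^{1-t}.\tag{3}$$

### 4.1 The structure of $G$

Fix a $d$-degenerate ordering of $G$. By compactness, every infinite set of vertices contains a sequence $(w_n)$ of distinct vertices such that, for each $v$, adjacency of $v$ to $w_n$ is eventually constant. Let $T$ be the set of vertices eventually adjacent to $w_n$. Then $|T|\le d$. Choose the sequence to minimise $t=|T|$, and put $\ell=d-t$.

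There is a finite initial segment $S\supseteq T$ such that every vertex outside $S$ has at least $t$ neighbours in $S$. Otherwise, counterexamples for longer and longer segments would yield a sequence with smaller $T$.

So $G-S$ is $\ell$-degenerate and has a proper vertex-colouring with classes $0,\dots,\ell$. Passing to a subsequence, assume that every $w_n$ is in class $0$ and has $N(w_n)\cap S=T$.

If $\ell=1$, we may also assume that the $w_n$ have pairwise disjoint neighbourhoods in the forest $G-S$. If not, Ramsey's theorem gives infinitely many $w_n$ that pairwise have a common neighbour in $G-S$. In a forest they must all have the same one. That vertex would belong to $T$, which is impossible.

### 4.2 The basic inequality

Call a tuple of points *$\kappa$-complete* if $W_\kappa>0$ on all ordered pairs of entries in distinct positions. A $\kappa$-*root*, with weight $P$, is one of:

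* **(R1)** a point $x\in A_\kappa$, with $P(y)=W_\kappa(x,y)^t$;
* **(R2)** a $\kappa$-complete tuple $(x_1,\dots,x_{2d+1})$, with $P(y)=\prod_{i=1}^tW_\kappa(x_i,y)$.

A $\kappa$-*tail*, with weight $Q$, is one of:

* **(T1)** a point $z\in A_\kappa$, with $Q(y)=W_\kappa(y,z)$;
* **(T2)** a $\kappa$-complete tuple $(z_0,\dots,z_\ell)$, with $Q(y)=\prod_{j=1}^\ell W_\kappa(y,z_j)$;
* **(T3)** only if $\ell=1$, a $\kappa$-complete pair $(z_1,z_2)\in A_\kappa^2$, with $Q(y)=1-W_{\bar\kappa}(y,z_1)W_{\bar\kappa}(y,z_2)$.

A pair of tuples is *admissible* if it consists of a $\kappa$-root and a $\kappa$-tail, and $W_\kappa(x,z)>0$ for every $x$ in the root and $z$ in the tail. Almost every admissible pair satisfies
$$\int PQ\,d\mu\le\beta.\tag{4}$$

To see this, apply Proposition 5, labelling $S$ by the root and $G-S$ by the tail.

* For (R1) and (T1), the labelling is constant.
* For (R2), give the vertices of $T$ the distinct labels $1,\dots,t$, and colour $S\setminus T$ properly with $d+1$ other labels.
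* For (T2), use the proper colouring of $G-S$.
* For (T3), assign $z_2$ to the neighbours in $G-S$ of all the $w_{2n}$, and $z_1$ to the rest of $G-S$. Here $\mathcal J$ consists of two singletons.

In each case the vertices $w_n$ verify (b). We will often average (4) over random tuples, counting inadmissible choices as zero.

### 4.3 Two estimates

Suppose that $d$ is large and $\beta<2^{-d}$. All $o(1)$ terms are uniform as $d\to\infty$.

**Claim 1.** If $\mu(U)\ge2^{1-d}$, then the average of each $W_\kappa$ over $U^2$ is at least $d^{-3}$.

*Proof.* Suppose not. Choose the entries of an (R2) tuple, the entries of a (T2) tuple, and a point $y$, all at random from $U$. There are $O(d)$ points, so the product of $W_{\bar\kappa}$ over all their ordered pairs has expectation $1-o(1)$. This product vanishes unless the pair of tuples is admissible in colour $\bar\kappa$, and it is at most $P(y)Q(y)$. So (4) gives $\beta\ge(1-o(1))\mu(U)$, a contradiction. ∎

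**Claim 2.** Let $0<a\le1$. For almost every $x\in A_\kappa$,
$$\mu\{y\in A_\kappa:W_\kappa(x,y)\ge a\}\le d^32^{-d}a^{-t}.$$

*Proof.* Call the set $U$. We may assume $\mu(U)\ge2^{1-d}$. By Claim 1, a set of $z\in U$ of positive measure has $\int_UW_\kappa(y,z)\,d\mu(y)\ge d^{-3}\mu(U)$. With root $x$ and tail $z$, (4) gives $a^td^{-3}\mu(U)\le\beta$. ∎

Taking $a=1$ shows that random (R2) and (T2) tuples from $A_R$ are admissible in blue with probability $1-o(1)$.

### 4.4 The cases $\ell=0$ and $\ell\ge d^{1/8}$

Suppose $\ell=0$, so that (T2) has weight $1$. By the last remark, a set of blue roots in $A_R^{2d+1}$ of positive measure satisfies
$$\int\prod_{i\le d}W_B(x_i,y)\,d\mu(y)\le\beta.$$
Also $\int W_R(x,y)^d\,d\mu(y)\le\beta$ for almost every $x\in A_R$. This follows from (R1) and (T2), unless $W_R(x,\cdot)=0$ almost everywhere, in which case it is trivial. Integrating (3) gives $2\beta\ge2^{1-d}$, a contradiction.

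Suppose $\ell\ge d^{1/8}$, and put $a=\frac12-\frac{\ell}{10d}$. The bound in Claim 2 is at most $d^32^{-\ell}e^{\ell/4}=o(d^{-2})$. Choose (R2) and (T2) tuples and a point $y$ at random from $A_R$. With probability $1-o(1)$, we have $W_B\ge1-a$ on all ordered pairs of these points. Hence
$$\beta\ge(\tfrac12-o(1))(1-a)^d\ge(\tfrac12-o(1))(1+\ell/5)\,2^{-d},$$
again a contradiction.

### 4.5 The case $1\le\ell<d^{1/8}$

Put $\varepsilon=d^{-1/4}$, $\delta=d^{-3/4}$ and $\eta=\exp(-d^{1/5})$. We first show that $W_R$ is close to $1/2$ on most pairs.

**Claim 3.** If $\mu(U)\ge\eta$, then for each $\kappa$ a set of $\kappa$-tails of positive measure, with entries in $U$, satisfies $\int_UQ\,d\mu\ge\eta^2$.

*Proof.* If $\mu(U\cap A_\kappa)\ge\eta/2$, apply Claim 1 to this set and use (T1). Otherwise $U'=U\cap A_{\bar\kappa}$ has measure at least $\eta/2$. By Claim 2 with $a=2/3$, we have $W_\kappa\ge1/3$ on $U'\times U'$ outside a set of measure at most $d^3(3/4)^d$. A random (T2) tuple from $U'$ therefore gives an expected integral of at least $(1-o(1))3^{-\ell}\eta/2\ge\eta^2$. ∎

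**Claim 4.** For almost every $x\in A_\kappa$, the set $\{y\in\Omega:W_\kappa(x,y)>\frac12+\delta\}$ has measure less than $\eta$.

*Proof.* Otherwise take root $x$ and a tail in this set from Claim 3. Then
$$\beta\ge(\tfrac12+\delta)^t\eta^2=2^{-t}\exp\big((2-o(1))d^{1/4}\big),$$
a contradiction. ∎

**Claim 5.** The set $E=\{(x,y)\in A_{\bar\kappa}\times\Omega:W_\kappa(x,y)>\frac12+\varepsilon\}$ has measure at most $2\varepsilon$.

*Proof.* Suppose not. By Claim 4, the pairs in $A_{\bar\kappa}\times\Omega$ with $W_\kappa<\frac12-\delta$ have measure at most $\eta$. So there is a set $U$ with $\mu(U)\ge\varepsilon-\sqrt\eta\ge\eta$ such that every $y\in U$ satisfies
$$\mu\{x:(x,y)\in E\}\ge\varepsilon,\qquad \mu\{x\in A_{\bar\kappa}:W_\kappa(x,y)<\tfrac12-\delta\}\le\sqrt\eta .$$

Fix a $\kappa$-tail in $U$ from Claim 3 for which (4) holds with almost every admissible root. Choose an (R2) tuple at random from $A_{\bar\kappa}$, a set of measure at least $\varepsilon$. For each $y\in U$, the following all hold with probability $1-o(1)$:

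* the pair of tuples is admissible in colour $\kappa$;
* $W_\kappa(x_i,y)\ge\frac12-\delta$ for all $i$;
* $W_\kappa(x_i,y)>\frac12+\varepsilon$ for at least $\varepsilon t/2$ indices $i\le t$.

The first two follow from union bounds and the third from Chebyshev's inequality. On this event,
$$P(y)\ge2^{-t}(1+2\varepsilon)^{\varepsilon t/2}(1-2\delta)^t=2^{-t}\exp\big((1-o(1))\sqrt d\big).$$
Since $\int_UQ\,d\mu\ge\eta^2$, averaging (4) gives $\beta>2^{-d}$, a contradiction. ∎

Call $(x,y)$ *balanced* if $|W_R(x,y)-\frac12|\le\varepsilon$. By Claims 4 and 5, the unbalanced pairs have measure at most $5\varepsilon$. Let $Y$ be the set of $x$ for which $(x,z)$ is balanced outside a set of $z$ of measure at most $d^{-1/6}$. Then $\mu(Y)=1-o(1)$.

*The red bound.* Take a root $x\in A_R\cap Y$. Choose a random tail from $A_R$, of kind (T1) if $\ell\ge2$ and of kind (T3) if $\ell=1$. It is admissible with probability $1-o(1)$. For each $y\in Y$, its expected weight is $\frac12-o(1)$ or $\frac34-o(1)$, respectively. Both are at least $(\frac32-o(1))2^{-\ell}$. So for almost every such $x$,
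$$\int_YW_R(x,y)^t\,d\mu(y)\le(\tfrac23+o(1))2^\ell\beta.\tag{5}$$

*The blue bound.* By the remark after Claim 2, a set of blue roots in $(A_R\cap Y)^{2d+1}$ of positive measure has this property: a random (T2) tuple from $A_R$ is admissible with the root with probability $1-o(1)$. For each $y\in Y$, all the pairs $(y,z_j)$ are balanced with probability $1-O(\ell d^{-1/6})=1-o(1)$. In that case $Q(y)\ge(\frac12-\varepsilon)^\ell=(1-o(1))2^{-\ell}$. So almost every such root satisfies
$$\int_Y\prod_{i\le t}W_B(x_i,y)\,d\mu(y)\le(1+o(1))2^\ell\beta.\tag{6}$$

Choose a root satisfying (6) whose entries all satisfy (5), and integrate (3) over $Y$. This gives
$$(\tfrac53+o(1))2^\ell\beta\ge(1-o(1))2^{1-t}.$$
Thus $\beta\ge(\frac65-o(1))2^{-d}$. This contradiction proves Theorem 2. ∎

## 5. Paths

### 5.1 An ordered Erdős–Gallai lemma

The Erdős–Gallai theorem [9] says that a finite graph of average degree at least $a$ has a path with at least $a$ edges. In particular, for $a>0$ it has a path with an even number of vertices, this number being at least $a$. We need an ordered version. Unions of paths are identified with their vertex sets.

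**Lemma 6.** For every $\eta>0$ there is $L$ such that the following holds for all large $m$. Every bipartite graph $H$ with sides $A,B\subseteq\mathbb N$, each of size at most $m$, contains a union $P$ of at most $L$ disjoint paths with
$$e(H)\le\sum_{u\in A}|P\cap A\cap[u]|+\sum_{u\in B}|P\cap B\cap[u]|+\eta m^2.$$

*Proof.* Let $w(v)$ be the number of vertices $u\ge v$ on the same side as $v$. The two sums add up to $\sum_{v\in P}w(v)$.

Fix a large $q$. Split $A$ and $B$ into consecutive intervals $I_1,\dots,I_q$ and $J_1,\dots,J_q$ of size at most $\lceil m/q\rceil$. Call $(I_a,J_b)$ *dense* if it currently spans at least $m^2/q^3$ edges.

While a dense pair exists, choose one with $a+b$ minimal. Find in it a path with an even number $2s\ge m/q^3$ of vertices, add the path to $P$, and delete its vertices. There are at most $L=2q^3$ steps.

At most $m^2/q$ edges either survive or are deleted when their pair is not dense. Consider any other edge deleted at a step $(a,b)$. By minimality, it joins a path vertex in $I_a$ to $J_b\cup\dots\cup J_q$, or a path vertex in $J_b$ to $I_a\cup\dots\cup I_q$. The path has $s$ vertices on each side, so the number of these edges is at most
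$$s|J_b\cup\dots\cup J_q|+s|I_a\cup\dots\cup I_q|\le\sum_{v\text{ on the path}}\big(w(v)+\lceil m/q\rceil\big).$$
The total error is at most $m^2/q+2m\lceil m/q\rceil\le\eta m^2$. ∎

### 5.2 The structure of a counterexample

Put $k=r-1\geq2$. Suppose that, in an $r$-colouring $c$, every monochromatic path has upper density less than $1/k$. Let $G_i$ be the graph of colour $i$.

Call an infinite set $D$ *$i$-linked* if, for every finite $F$, the set $D\setminus F$ lies in one component of $G_i-F$. Any two vertices of $D$ can then be joined in colour $i$ while avoiding any finite set of other vertices. So one path covers $D$, and $\bar d(D)<1/k$.

Two $i$-linked sets with infinite intersection have an $i$-linked union. Each $i$-linked set therefore lies in a unique maximal one, which we call an *$i$-core*, and distinct $i$-cores have finite intersection. We regard each core as labelled by its colour.

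Distinct $i$-cores $D,D'$ are separated in $G_i$ by a finite set. Indeed, a maximal family of disjoint $D$–$D'$ paths in $G_i$ is finite, since otherwise $D\cup D'$ would be $i$-linked.

Call $x\in[r]^{\mathbb N}$ a *limit* of a set $X$ if there are distinct $w_n\in X$ such that, for each $v$, $c(vw_n)=x(v)$ for all large $n$. Every infinite set has a limit. Each $x^{-1}(i)$ is finite or $i$-linked.

Let $\delta(X)$ be the limit of $|X\cap[n]|/n$ along a fixed nonprincipal ultrafilter. It is finitely additive and at most $\bar d(X)$. For each $s>0$, at most $r/s$ cores have $\delta\ge s$. So $\delta$ attains a maximum $p<1/k$ on the cores. Consequently, every limit $x$ satisfies
$$\delta(x^{-1}(i))\ge1-kp>0\qquad\text{for every }i.$$

Let $\mathcal C$ be the finite family of cores with $\delta\ge1-kp$. Choose a finite set $F$ that separates, in each $G_i$, all distinct $i$-cores of $\mathcal C$. For an $i$-core $D\in\mathcal C$, let $C_D$ be the component of $G_i-F$ containing $D\setminus F$.

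If $x$ is a limit of $X$, then each $x^{-1}(i)$ is an infinite subset of some $i$-core $D\in\mathcal C$. Moreover $X$ meets $C_D$, because a vertex of $x^{-1}(i)\setminus F$ has infinitely many $i$-neighbours in $X$. This has three consequences.

**(i)** For all but finitely many $u$, and every $i$, there is a unique $i$-core $D_i(u)\in\mathcal C$ with $u\in C_{D_i(u)}$.

Otherwise, take a limit of the exceptions for one colour.

**(ii)** For all but finitely many $u$, we have $D_1(u)\cup\dots\cup D_r(u)=\mathbb N$.

Indeed, for all but finitely many $u$, the tuple $(D_i(u))_i$ is shared by infinitely many vertices. A limit $x$ of those vertices has $x^{-1}(i)\subseteq D_i(u)$ for all $i$.

**(iii)** Given an $i$-core $D\in\mathcal C$, a finite set $Q$ and an integer $L$, there is a finite $E_0\subseteq D\setminus Q$ in which all but finitely many vertices of $C_D$ have at least $2L$ neighbours of colour $i$.

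Otherwise, choose distinct $w_n\in C_D$ with fewer than $2L$ such neighbours in $(D\cap[n])\setminus Q$. A limit $x$ of these has $x^{-1}(i)$ infinite and contained in $D$, a contradiction.

**Lemma 7.** There is $\varepsilon\in(0,1)$ such that for every $L$ there are a finite set $E$ and an integer $n_0$ with the following property. If $D\in\mathcal C$ has colour $i$, and $P$ is a union of at most $L$ disjoint finite paths of colour $i$ in $C_D\setminus E$, then
$$|(D\cup P)\cap[n]|\le(1-\varepsilon)n/k\qquad\text{for all }n\ge n_0.\tag{7}$$

*Proof.* Since $\mathcal C$ is finite, it suffices to treat one $D$. Suppose the statement fails. For each $j\geq2$, let $L_j$ witness its failure for $\varepsilon=1/j$. We build a path in stages.

At stage $j$ we have a finite path $Q$ of colour $i$ ending in $D$. Apply (iii) with $Q$ and $L_j$. Let $E$ consist of $Q$, $E_0$ and the exceptional vertices in (iii). There are $n\ge j$ and a union $P$ of at most $L_j$ paths in $C_D\setminus E$ with
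$$|(D\cup P)\cap[n]|>(1-1/j)n/k.$$
Extend each path of $P$ at both ends by distinct vertices of $E_0$. All these ends now lie in the linked set $D$. So we can extend $Q$ through all these paths, and then through the remaining vertices of $D\cap[n]$.

The union of all stages is a path of upper density at least $1/k$, a contradiction. ∎

Note that $\varepsilon$ does not depend on $L$. We always enlarge $E$ to contain $F$ and the exceptions in (i) and (ii).

### 5.3 Proof of Theorem 3

As in [5], we distinguish cases according to whether some colour is separated by a finite set.

**Case 1: $\mathcal C$ has exactly one core $D_i$ of each colour $i$.**

By (ii), we can partition $\mathbb N$ into sets $V_i\subseteq D_i$. Fix $0<\eta<\varepsilon/r^2$, apply Lemma 7 with $L=\lceil r/\eta\rceil$, and let $n$ be large.

List $[n]\setminus E$ class by class, and put $h=\lfloor|[n]\setminus E|/2\rfloor$. By (7) with $P=\emptyset$, each class has at most $h$ entries. So pairing entry $j$ with entry $j+h$, for $j\le h$, always pairs different classes. Grouping the pairs by their classes gives at most $r^2$ disjoint balanced complete bipartite graphs, each between two different classes.

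While one of these graphs has $s\ge\eta n$ vertices left on each side, use Erdős–Gallai to remove from it a monochromatic path with an even number, at least $s/r$, of vertices. At most $L$ paths are removed, and they cover at least $n-2r^2\eta n-O(1)$ vertices.

Let $P_i$ be the union of the paths of colour $i$. At least half of $P_i$ lies outside $V_i$, so
$$\sum_{i=1}^r|(D_i\cup P_i)\cap[n]|\ge(\tfrac32-r^2\eta)n-O(1).$$
By (7), the left side is at most $(1-\varepsilon)rn/k\le\frac32(1-\varepsilon)n$. This is a contradiction.

**Case 2: $\mathcal C$ has at least two cores of one colour, say colour $r$.**

Fix $0<\eta<\varepsilon/|\mathcal C|$. Take $L$ from Lemma 6, and then $E$ and $n_0$ from Lemma 7. For one $r$-core $D^*\in\mathcal C$, put
$$A=C_{D^*}\setminus E,\qquad B=\mathbb N\setminus(A\cup E).$$
Both sets are infinite, and no edge between them has colour $r$. For $u\in A$, the core $D_r(u)$ misses $B$. So by (ii), the cores $D_1(u),\dots,D_k(u)$ cover $B$. The same holds with $A$ and $B$ exchanged.

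Let $A_m$ and $B_m$ consist of the first $m$ elements of $A$ and of $B$. For each $D\in\mathcal C$ of colour $i\le k$, let $H_D$ be the graph of colour $i$ between $A_m\cap C_D$ and $B_m\cap C_D$. Let $P_D$ be given by Lemma 6 for $H_D$. The graphs $H_D$ partition the $m^2$ edges between $A_m$ and $B_m$.

For $u\in A_m$ with $u\ge n_0$, apply (7) with $n=u$ to $D_1(u),\dots,D_k(u)$ and add. Since these cores cover $B$,
$$\sum_{i=1}^k|P_{D_i(u)}\cap A\cap[u]|\le(1-\varepsilon)u-|B\cap[u]|\le(1-\varepsilon)|A\cap[u]|+|E|.$$
As $u$ runs through $A_m$, the quantity $|A\cap[u]|$ runs through $1,\dots,m$. So the left side, summed over all $u\in A_m$, is at most $(1-\varepsilon)m^2/2+O(m)$. The same holds for $B_m$. Adding the inequalities of Lemma 6 over all $D$ now gives
$$m^2\le(1-\varepsilon)m^2+|\mathcal C|\eta m^2+O(m).$$
This is false for large $m$. ∎

### 5.4 Two constructions

Day and Lo [5, Conjecture 1.5] conjectured that every $k$-colouring of a complete bipartite graph on $\mathbb N$ with infinite sides has a monochromatic path of upper density at least $1/k$. For $k\geq3$ they proved the bound $1/(2k-3)$, up to an arbitrarily small error. Part (b) below shows that their bound is asymptotically sharp and that the conjecture fails for $k\ge9$. Hence so does the conjecture in [4] that $k$ monochromatic paths and a finite set always partition the vertices.

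**Proposition 8.**

(a) For $r\ge3$, some $r$-colouring of $K_{\mathbb N}$ has no monochromatic path of upper density above $1/(r-2)$.

(b) For $k\ge5$, some $k$-colouring of the edges between odd and even numbers has no monochromatic path of upper density above $1/(2k-8)$.

*Proof.* Let $I_0=\{1\}$ and $I_j=(j!,(j+1)!]$ for $j\ge1$. Call an edge *near* if its ends lie in equal or consecutive intervals, and *far* otherwise. Use one colour for all edges inside the sets $I_{2j}\cup I_{2j+1}$, and a second colour for the other near edges. Both colours have only finite components.

If $u<v\le n$ and $uv$ is far, then $u=o(n)$. So a path of far edges whose smaller ends all lie in a set $X$ has only $o(n)$ vertices in $[n]\setminus X$.

For (a), colour each far edge by the residue of its smaller end modulo $r-2$.

For (b), put $m=k-4$. Let $A_1,\dots,A_m$ be the odd residue classes modulo $2m$, and $B_1,\dots,B_m$ the even ones. Give far edges between $A_i$ and $B_i$ one of two further colours, according to the parity of the smaller end. Give every other far edge colour $i$, where its smaller end lies in $A_i\cup B_i$. In each monochromatic component of far edges, the smaller ends all lie in one residue class. ∎

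## 6. Proof of Theorem 4

We recall the definition from [11]. Let $\gamma=(\lambda-1)/(\lambda+1)$. For a $1$-Lipschitz function $g$ on $[0,\infty)$ with $g(0)=0$, let
$$\Gamma^\pm(t)=\min\{x:\gamma x\pm g(x)\ge t\},$$
where $\min\emptyset=\infty$. Then
$$h=\inf_g\limsup_{t\to\infty}\frac{\Gamma^+(t)+\Gamma^-(t)}t,\qquad \frac1{1-f(\lambda)}=\frac{2\lambda h}{(1+\lambda)^2}+\frac{2\lambda}{1+\lambda}.$$

Put $X_0=(x-g(x))/2$ and $X_1=(x+g(x))/2$. These functions are nondecreasing. Reading their indices modulo $2$, put $Z_n=\lambda X_{n+1}-X_n$. For $u>0$, let $\alpha_n(u)$ be the value of $X_n$ when $Z_n$ first equals $u$, or $\infty$ if it never does. At $t=2u/(\lambda+1)$ we have
$$\Gamma^+(t)+\Gamma^-(t)=(1+1/\lambda)\big(\alpha_0(u)+\alpha_1(u)\big)+2u/\lambda.$$
Substituting gives
$$f(\lambda)=\frac{M_0+1}{M_0+2},\qquad\text{where }M_0=\inf_g\limsup_{u\to\infty}\frac{\alpha_0(u)+\alpha_1(u)}u.$$

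Define
$$M=\min_{z\ge1,\ \lambda z>1}\frac{z(z+1)}{\lambda z-1}=\begin{cases}(\sqrt{1+\lambda}-1)^{-2}&\text{if }\lambda\le3,\\ 2/(\lambda-1)&\text{if }\lambda\ge3.\end{cases}$$
The expression in Theorem 4 equals $(M+1)/(M+2)$. It is an upper bound for $f$ by [11], so it remains to prove $M_0\ge M$.

Let $p=M\lambda>1$, and for $a,b>0$ define the symmetric potential
$$\Psi(a,b)=\frac{(a+b)^p}{(ab)^{(p-1)/2}}\ \ge\ a+b.$$

**Lemma 9.** If $0<a\le c$ and $\lambda b>a$, then
$$\frac{\Psi(a,b)}{\Psi(b,c)}\ge1-\frac{c-a}{M(\lambda b-a)}.$$

*Proof.* Put $z=\sqrt{c/a}$, $y=(b+c)/(a+b)$ and $w=\Psi(b,c)/\Psi(a,b)$. Then $y^p=wz^{p-1}$. We may assume $c>a$ and $w>1$. Convexity of $s\mapsto1/(e^s-1)$ on $(0,\infty)$ gives
$$\frac p{y-1}\le\frac1{w-1}+\frac{p-1}{z-1}.$$
Using also $M(\lambda z-1)\le z^2+z$, we obtain
$$\frac{M(\lambda b-a)}{c-a}=\frac p{y-1}-\frac{p+M}{z^2-1}\le\frac1{w-1}+\frac{M(\lambda z-1)-z-1}{z^2-1}\le\frac w{w-1}.$$
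This rearranges to the claim. ∎

Suppose $M_0<M$. A bounded change in $g$ does not affect the upper limit defining $h$. So we may round $X_1$ down at the integers and interpolate linearly. We obtain a function $g$ with slope $\pm1$ on each unit interval, and $0<M'<M$, such that
$$\alpha_0(u)+\alpha_1(u)\le M'u\qquad\text{for all large }u.$$
In particular, all $X_n$ and $Z_n$ are unbounded above. On each unit interval, one of $Z_0,Z_1$ increases and the other decreases.

**An alternating sequence.** Set $y_0=y_1=0$ and $\tau_{-1}=u_{-1}=0$. For $n\ge0$, define
$$u_n=\lambda y_{n+1}-y_n,\qquad\tau_n=\inf\{x:Z_n(x)>u_n\},\qquad y_{n+2}=X_n(\tau_n).$$

We show by induction that $u_{n-1}\le u_{n+1}$ and $\tau_n\le\tau_{n+1}$. Suppose $\tau_{n-1}\le\tau_n$. On $[\tau_{n-1},\tau_n]$ we have $X_n\le y_{n+2}$ and $X_{n+1}\ge y_{n+1}$, so $Z_{n+1}\le u_{n+1}$ there. On $[0,\tau_{n-1}]$ we have
$$Z_{n+1}\le u_{n-1}=Z_{n+1}(\tau_{n-1})\le u_{n+1}.$$
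This proves both assertions.

For $n\ge0$, the function $Z_n$ increases immediately after $\tau_n$. So $\tau_n$ and $\tau_{n+1}$ lie in different intervals $[j,j+1)$. Therefore $\tau_n$, $y_n$ and $u_n$ all tend to infinity.

**Telescoping.** Put $J_n=y_{n+2}-y_n\ge0$. If $u'>u_n$, then $\alpha_n(u')\ge y_{n+2}$. Telescoping separately over even and odd $n$, and letting $u'$ decrease to $u$, gives
$$\sum_{n\ge0:\ u_n\le u}J_n\le M'u\qquad\text{for all large }u.$$

List the indices $n\geq0$ in nondecreasing order of $u_n$. Let $S_n$ be the sum of the $J$'s up to and including $J_n$ in this list. Fix $n_0$ so that, for all $n\ge n_0$,
$$y_n>0\qquad\text{and}\qquad1\le S_n-J_n\le S_n\le M'u_n.$$
Write $\Psi_n=\Psi(y_n,y_{n+1})$ and $\theta=M/M'>1$. For $n\geq n_0$, Bernoulli's inequality and Lemma 9 give
$$\frac{S_n-J_n}{S_n}\le1-\frac{J_n}{M'u_n}\le\Big(1-\frac{J_n}{Mu_n}\Big)^\theta\le\Big(\frac{\Psi_n}{\Psi_{n+1}}\Big)^\theta.$$

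For $n_0\le n<N$, we have $u_n\le\lambda(y_N+y_{N+1})\le\lambda\Psi_N$. So the intervals $(S_n-J_n,S_n]$ with $n_0\le n<N$ are disjoint subsets of $[1,M'\lambda\Psi_N]$. Hence
$$\Big(\frac{\Psi_N}{\Psi_{n_0}}\Big)^\theta\le\prod_{n=n_0}^{N-1}\frac{S_n}{S_n-J_n}\le M'\lambda\Psi_N.$$
This is impossible for large $N$, because $\Psi_N\to\infty$ and $\theta>1$. ∎
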